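\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Mean convex ancient solutions]{Classification of mean convex ancient solutions to mean curvature flow in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all closed embedded mean convex ancient solutions to mean curvature flow in $S^3$, with no assumption on area or curvature. Each of them emanates from a closed embedded minimal surface, and each side of such a surface gives exactly one solution up to time translation. In particular, the solutions of genus zero or one are isoparametric. In $S^{n+1}$ we prove the same classification under the condition $|A|^2\le aH^2+b$ with arbitrary constants $a$ and $b$, which is also necessary. We apply these results to the rigidity conjectures of Liu and Terng.
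\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge 2$. A family of immersions $f(t,\cdot)$ of $M$ into the unit sphere $S^{n+1}$ moves by {\it mean curvature flow} (MCF) if
$$\frac{\p f}{\p t}=-H\nu,$$
where $\nu$ is a unit normal and $H$ is the trace of the shape operator $A$. Write $M_t=f(t,M)$. The solution is {\it ancient} if it is defined for all sufficiently negative $t$, and after a translation we assume that it is defined for $t\le0$. It is {\it embedded} if every $f(t,\cdot)$ is an embedding, and {\it mean convex} if $H>0$ for one choice of $\nu$. An ancient solution with $H\geq 0$ is either mean convex or stationary, by the strong maximum principle.

Liu and Terng proved in \cite{LT} that the MCF of a non-minimal isoparametric hypersurface is ancient, and that it converges to a minimal isoparametric hypersurface as $t\to-\infty$. These solutions are embedded and mean convex. They asked how such flows can be recognized among all ancient solutions, and formulated two conjectures in terms of curvature pinching. The following results on the classification problem are known.
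\begin{enumerate}
\item[(i)] Convex ancient solutions are equators or shrinking spherical caps (\cite{HS}, see also \cite{BIS}). The same is true under pinching conditions with suitably small constants, such as $|A|^2\le \frac{1}{n-1}H^2+2$ (\cite{HS}, \cite{LXZ}).
\item[(ii)] Choi and Mantoulidis \cite{CM} constructed ancient solutions that converge backward to a given unstable closed minimal submanifold, and classified them under a decay assumption. In $S^3$ they classified the ancient solutions whose area stays below a threshold slightly larger than the area of the Clifford torus. Related constructions in Euclidean space are given in \cite{MP}.
\item[(iii)] Bourni and Franz \cite{BF} developed the free boundary analogue of (ii). They raised the problem of classifying ancient solutions in a fixed manifold without assuming backward convergence to a minimal hypersurface.
\end{enumerate}
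Each of these classification results assumes either that some quantity is small or that the backward limit exists. In this paper we remove both kinds of assumption for embedded mean convex solutions.

We first describe the examples. Let $\Sigma\subset S^{n+1}$ be a closed connected embedded minimal hypersurface, and $\Omega$ one of the two components of its complement. Let $\lambda\ge n$ be the largest eigenvalue of the Jacobi operator $L=\Delta+|A|^2+n$ of $\Sigma$, and $\varphi>0$ an eigenfunction with $\int_\Sigma\varphi^2=1$. There is an embedded mean convex ancient solution in $\Omega$ which, for very negative $t$, is the normal graph over $\Sigma$ of a function
\begin{equation}\label{eq:eman}
u_0=e^{\lambda t}\varphi+O(e^{2\lambda t})
\end{equation}
(see \cite{CM} and Lemma \ref{lem:exist}). We say that this solution, or any time translate of it, {\it emanates from} $(\Sigma,\Omega)$. Our main result is that in $S^3$ there are no others.

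\begin{thm}\label{thm:S3}
Every embedded mean convex ancient solution to MCF in $S^3$ emanates from a pair $(\Sigma,\Omega)$, where $\Sigma$ is a smooth closed embedded minimal surface. This gives a bijection between such solutions, up to time translation, and such pairs.
\end{thm}

So the rigidity of isoparametric flows in $S^3$ needs no pinching at all.

\begin{cor}\label{cor:genus}
Let $M_t$ be an embedded mean convex ancient solution of genus $\gamma$ in $S^3$.
\begin{enumerate}
\item If $\gamma=0$, then $M_t$ is a shrinking spherical cap.
\item If $\gamma=1$, then up to an isometry and a time translation $M_t$ is the isoparametric flow $S^1(\cos\theta(t))\times S^1(\sin\theta(t))$ with $\cos2\theta(t)=e^{4t}$.
\item In general, the area of $M_t$ is less than $8\pi(\gamma+1)$ for all $t$.
\end{enumerate}
\end{cor}

In higher dimensions we prove the classification under a pinching condition whose constants are arbitrary. Let $K_t$ be the closed region bounded by $M_t$ with outer normal $\nu$.

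\begin{thm}\label{thm:all}
For an embedded mean convex ancient solution $M_t$ in $S^{n+1}$, $n\geq 2$, the following are equivalent.
\begin{enumerate}
\item $M_t$ emanates from a pair $(\Sigma,\Omega)$.
\item There are constants $a,b$ such that $|A|^2\le aH^2+b$ for all $t\le0$.
\item There are constants $\e,b>0$ such that $|A|\le b$ at all points of $M_t$, $t\le 0$, where $H\le\e$.
\item Some complete immersed minimal hypersurface with bounded second fundamental form is disjoint from every $K_t$.
\end{enumerate}
\end{thm}

Mean convexity cannot be dropped from these theorems, since a minimal hypersurface of index $I$ is the backward limit of an $I$-parameter family of ancient solutions \cite{CM}. We do not know whether the conditions of Theorem \ref{thm:all} hold automatically when $3\le n\le 6$.

The difficulty is that neither the area nor the curvature of $M_t$ is known to be bounded as $t\to-\infty$, so the usual compactness theorems do not apply. The estimate we start from is that $\int H$ is integrable in time, because the flow sweeps out a finite volume. We show that this is enough to determine the flow from a single minimal hypersurface that it avoids. In $S^3$ we find such a surface as a limit of pieces of $M_t$, which are selected by means of a meromorphic function of degree at most $\gamma+1$. This limit is either closed or leads to an entire conformal minimal map with bounded derivative. In the second case the Hopf differential is constant, and this bounds the curvature.

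The paper has four more sections. In section \ref{sec:swept} we study the region swept out by an ancient solution and prove uniqueness. Theorem \ref{thm:all} is proved in section \ref{sec:all} and Theorem \ref{thm:S3} in section \ref{sec:S3}. The last section contains the applications to isoparametric flows, and their relation to pinching problems for minimal hypersurfaces.

\section{The region swept out by an ancient solution}\label{sec:swept}

From now on $M_t=\p K_t$, $t\le0$, is an embedded mean convex ancient solution. For a smooth domain $D$, the second fundamental form $A_D$ and the mean curvature $H_D$ of $\p D$ are taken with respect to the outer normal, so that they are positive for small balls. Set
$$\Omega=\bigcup_{t\le0}K_t,\qquad Z=S^{n+1}\setminus\Omega .$$
We will use the following facts.
\begin{enumerate}
\item[(i)] Since $H>0$, we have $K_t\subset\inte K_s$ for $s<t$, and the $M_t$ foliate $\Omega\setminus\inte K_0$. Hence $\Omega$ is open and connected, and $Z$ is compact and nonempty. Every compact subset of $\Omega$ lies in $\inte K_t$ for very negative $t$. In particular $\max_{M_t}\dist(\cdot,Z)\to0$, and every ball centered on $\p\Omega$ meets $M_t$ for very negative $t$.
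\item[(ii)] We have $\int_{-\infty}^0\int_{M_t}H\,d\mu\,dt=\vol(\Omega\setminus K_0)<\infty$. So we can fix times $t_j\to-\infty$ with
\begin{equation}\label{eq:good}
\e_j:=\int_{M_{t_j}}H\longrightarrow0 .
\end{equation}
\item[(iii)] (Clearing out lemma \cite{Bra}.) For small $r>0$ there are $\eta,\tau\in(0,1)$ such that, if $M_t\cap B_r(p)$ has area at most $\eta$, then $M_{t+\tau}$ does not meet $B_{r/4}(p)$.
\item[(iv)] (Local regularity \cite{W2}.) There is $\e_*>0$ such that, if all Gaussian density ratios of a smooth MCF at a small scale $r$ are at most $1+\e_*$, then its curvature is at most $C/r$.
\end{enumerate}

Let $b>0$. We call a nonempty closed set $Y\subset S^{n+1}$ {\it $b$-minimal} if every point of $Y$ lies on a piece of smooth minimal hypersurface which is contained in $Y$ and has $|A|\le b$. If a complete immersed minimal hypersurface has $|A|\le b$, then it is a graph of uniform size near each of its points. Passing to limits of these graphs, we see that the closure of its image is $b$-minimal.

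The barrier in the next lemma is of the kind used in maximum principles for minimal submanifolds (cf.\ \cite{JT}).

\begin{lem}\label{lem:flux}
If $Y\subset Z$ is $b$-minimal, then $\p\Omega\subset Y$.
\end{lem}

\begin{proof}
Let $d=\dist(\cdot,Y)$, $x\notin Y$ and $s=d(x)$. Let $p\in Y$ be a nearest point, and $N\subset Y$ a minimal piece through $p$. Denote by $\kappa_i$ its principal curvatures at $p$ in the direction of $x$. The distance from $N$ touches $d$ from above at $x$. Along the geodesic from $p$ to $x$, the eigenvalues of its Hessian in the directions orthogonal to the geodesic satisfy
$$\mu_i'=-1-\mu_i^2,\qquad \mu_i(0)=-\kappa_i .$$
Hence $\mu_i(s)\le-\kappa_i-s$. If $x$ is a focal point, we bend $N$ slightly away from $x$, which causes an arbitrarily small error.

Let $P$ be a hyperplane at $x$ whose normal makes an angle $\theta$ with the geodesic. Since $\sum\kappa_i=0$ and $|\kappa_i|\le b$, we have, in the barrier sense,
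$$\tr_P\nabla^2d\le b\sin^2\theta-(n-1)d,\qquad |\nabla^Pd|^2=\sin^2\theta .$$
So $F=(1-e^{-bd})/b$ satisfies $\tr_P\nabla^2F\le-(n-1)\,d\,e^{-bd}$ and $|\nabla F|\le1$. On $M_t$ this gives
$$\Delta F\le-(n-1)\,d\,e^{-bd}+H$$
in the barrier sense, and hence in the sense of distributions. Integrating and using \eqref{eq:good}, we get $\int_{M_{t_j}}d\to0$.

Suppose $q\in\p\Omega\setminus Y$. For small $r$ the area of $M_{t_j}\cap B_r(q)$ tends to $0$. By (iii), $M_{t_j+\tau}$ misses $B_{r/4}(q)$ for large $j$. This contradicts (i).
\end{proof}

For completeness we recall the construction of the emanating solution, which is a special case of \cite{CM}.

\begin{lem}\label{lem:exist}
For every pair $(\Sigma,\Omega')$ there is an embedded mean convex ancient solution of the form \eqref{eq:eman} in $\Omega'$.
\end{lem}

\begin{proof}
For normal graphs over $\Sigma$ in the direction of $\Omega'$, MCF is an equation
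\begin{equation}\label{eq:graph}
u_t=Lu+Q(u),
\end{equation}
where $Q$ is smooth in $(u,\nabla u,\nabla^2u)$ and vanishes to second order at $0$. Since $\|e^{sL}\|\le Ce^{\lambda s}$ on $C^0(\Sigma)$, the map
$$w\longmapsto\int_{-\infty}^te^{(t-s)L}Q(e^{\lambda s}\varphi+w(s))\,ds$$
preserves decay at the rate $e^{2\lambda t}$. By the Schauder estimates, for large $T$ it is a contraction on a ball in the parabolic H\"older space $C^{2,\alpha}$ on $(-\infty,-T]$ with this weight. Its fixed point gives $u_0$. For very negative $t$ both $u_0$ and $\p_tu_0=\lambda e^{\lambda t}\varphi+O(e^{2\lambda t})$ are positive. So the graph is embedded and mean convex, and MCF preserves these properties.
\end{proof}

The next proposition should be compared with the uniqueness of one-sided flows out of self-shrinkers in \cite{CCMS}. The area comparison in its proof is the one-sided minimization property of \cite{W1}.

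\begin{prop}\label{prop:unique}
If $Z$ contains a closed connected embedded minimal hypersurface $\Sigma$, then $\Omega$ is a component of $S^{n+1}\setminus\Sigma$ and $M_t$ emanates from $(\Sigma,\Omega)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:flux} gives $\p\Omega\subset\Sigma$, which proves the first claim.

The unit normal $\nu$ of the foliation $\{M_t\}$ has divergence $H>0$. Apply the divergence theorem between $M_t$ and a parallel hypersurface of $\Sigma$ at small distance, and let that distance tend to $0$. We get $|M_t|\le|\Sigma|$, where $|\cdot|$ denotes area. Since $K_t\to\Omega$ in $L^1$, lower semicontinuity of perimeter implies that the area measures of $M_t$ converge to that of $\Sigma$ as $t\to-\infty$. By (iv), the curvature of $M_t$ is bounded for very negative $t$, and then so are its derivatives. Hence $M_t\to\Sigma$ smoothly with multiplicity one. So $M_t$ is the graph of a solution $u>0$ of \eqref{eq:graph}, and $u\to0$ smoothly.

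We may regard \eqref{eq:graph} as a linear parabolic equation for $u$ whose coefficients converge to those of $L$. The maximum principle and the Harnack inequality give
$$\max u(t)\le C\max u(t-1)\le C'\min u(t).$$
Set $m(t)=\int_\Sigma u\varphi$. Then $u(t+s)$ is comparable to $m(t)$ for bounded $s$, and $\|u(t)\|_{C^k}\le C_km(t)$. So for any $s_j\to-\infty$, a subsequence of $u(s_j+\cdot)/m(s_j)$ converges to a positive solution $w$ of $w_t=Lw$ on $\Sigma\times\R$.

The Fourier coefficients of $w$ with respect to the eigenfunctions of $L$ have the form $c_ie^{\lambda_it}$. Since $w$ and $\varphi$ are positive, each of them is bounded by a multiple of the first one. Letting $t\to-\infty$ shows that $c_i=0$ whenever $\lambda_i<\lambda$. Thus $w=e^{\lambda t}\varphi$, and $u=m(t)(\varphi+o(1))$.

Now $m'=\lambda m+O(m^2)$ and $m\to0$, so $me^{-\lambda t}$ has a positive limit. After a time translation this limit is $1$. For each $\eta>0$ we then have
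$$u_0(t-\eta)<u(t)<u_0(t+\eta)$$
for very negative $t$. By the comparison principle, these inequalities persist as long as the solutions remain small graphs. Letting $\eta\to0$ gives $u=u_0$ on a time interval $(-\infty,-T]$. The proposition follows from forward uniqueness of MCF.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) and (1)$\Rightarrow$(4) are clear. For the others we consider the following property of $\Omega$.
\begin{itemize}
\item[(S$_b$)] If $D$ is a smooth domain, $p\in\p D\cap Z$, and $D\subset\Omega$ near $p$, then $A_D(p)\ge-b$ and $H_D(p)\ge0$.
\end{itemize}
We will show that (3) and (4) each imply (S$_b$), and that (S$_b$) forces $Z$ to contain a closed embedded minimal hypersurface. For a smooth domain $D$ and small $\sigma\ge 0$, let $D_\sigma$ be the set of points of $\overline D$ at distance at least $\sigma$ from $\p D$.

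\begin{lem}\label{lem:inner}
If condition (3) of Theorem \ref{thm:all} holds, or if $Z$ contains a $b$-minimal set, then {\rm(S$_b$)} holds.
\end{lem}

\begin{proof}
Suppose $Y\subset Z$ is $b$-minimal. By Lemma \ref{lem:flux} we have $p\in Y$. So $D$ lies on one side of a minimal piece through $p$ with $|A|\le b$, and (S$_b$) follows.

Now assume (3). After increasing $A_D(p)$ by an arbitrarily small amount, we may assume that $\overline D\setminus\{p\}\subset\Omega$. Given a small $\sigma>0$, choose $t_1<-1/\sigma$ with $D_\sigma\subset\inte K_{t_1}$. Going backward in time from $t_1$, expand this domain with speed $\e$. That is, consider $D_{\sigma(t)}$, where $\sigma(t)=\sigma-\e(t_1-t)$. When $\sigma(t)=0$ the domain contains $p\notin K_t$. So there is a largest time $t_2<t_1$ at which $D_{\sigma(t_2)}$ touches $M_{t_2}$ from inside, say at $q$.

Since $D_{\sigma(t)}\subset K_t$ for $t$ slightly larger than $t_2$, we have $H(q,t_2)\le\e$. Therefore $|A|\le b$ at $(q,t_2)$. It follows that the second fundamental form of $\p D_{\sigma(t_2)}$ at $q$ is at least $-b$ and has positive trace. As $\sigma\to0$, the point $q$ tends to $\p D\cap Z=\{p\}$ by (i). This proves (S$_b$).
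\end{proof}

The next lemma holds for every ancient solution under consideration. It shows in particular that $\Omega$ has no convex corners.

\begin{lem}\label{lem:outer}
Let $U$ be an open ball, $V$ a component of $\Omega\cap U$, and $p\in\p V\cap U$. If $D$ is a smooth domain with $p\in\p D$ and $V\subset D$ near $p$, then $H_D(p)\le0$.
\end{lem}

\begin{proof}
Suppose $H_D(p)>0$. After enlarging $D$ slightly, we find a closed ball $B\subset U$ centered at $p$ with $\overline V\cap B\setminus\{p\}\subset D$, and constants $c,\sigma_0>0$ such that
\begin{itemize}
\item $\overline V\cap\p B\subset\inte D_{\sigma_0}$,
\item $\p D_\sigma\cap B$ has mean curvature greater than $c$ for $0\le\sigma\le\sigma_0$.
\end{itemize}
The sets $K_s\cap V\cap B$ are compact. Fix a very negative $t$. We claim that
$$K_s\cap V\cap B\subset D_{c(s-t)}\qquad\text{for } t\le s\le t+\sigma_0/c .$$
Indeed, at a first point of contact $M_s$ would touch $\p D_{c(s-t)}$ from inside, at an interior point of $B$. This would give $H>c$ there, whereas first contact requires $H\le c$. Since $t$ is arbitrary, the claim gives $V\cap B\subset D_{\sigma_0}$. This contradicts $p\in\p V$.
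\end{proof}

In the rest of this section we assume (S$_b$), and we write $d=\dist(\cdot,Z)$ and $k=b+1$. The constants $c,C,r_0,r_1,\varrho_0$ depend only on $n$ and $b$.

\begin{lem}\label{lem:local}
Let $x\in\Omega$ with $r=d(x)\le r_0$, and let $R=\sqrt{r/k}$. Let $V$ be the component of $\Omega\cap B_R(x)$ that contains $x$. Then $\p V\cap B_R(x)$ is a smooth properly embedded minimal hypersurface with $|A|\le nb$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:semi}
\nabla^2d\le k\qquad\text{on }\{0<d<\operatorname{arccot}k\}
\end{equation}
in the sense of distributions. Since $d$ is locally semiconcave in $\Omega$, it suffices to check this almost everywhere. So let $d$ be twice differentiable at $y$, with $\nabla^2d(\nabla d,\cdot)=0$, and put $s=d(y)$. Suppose $\nabla^2d(e,e)>k$ for a unit vector $e\perp\nabla d$. Then $\{d\ge s\}$ contains a smooth domain with $y$ on its boundary, whose principal curvatures at $y$ are $-k$ in the direction $e$ and large and positive in the other directions. Since $s<\operatorname{arccot}k$, its outer parallel hypersurface at distance $s$ is smooth near the point of $Z$ nearest to $y$. It bounds a domain contained in $\Omega$ there, and has a principal curvature at most $-k$. This contradicts (S$_b$).

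Let $\gamma$ be a unit speed geodesic from $x$ with $\gamma([0,l))\subset\Omega$ and $l\le R$. If $r_0$ is small, \eqref{eq:semi} holds along $\gamma$, so
$$d(\gamma(s))\ge\Big(1-\frac sl\Big)r-\frac k2\,s(l-s)\ge(l-s)\frac{r}{2R}.$$
For a direction $\omega$ at $x$, let $\rho(\omega)$ be the largest such $l$. Two geodesics from $x$ at angle $\alpha$ stay within distance $R\alpha$ of each other in $B_R(x)$. So the last inequality shows that $\rho$ is Lipschitz, with constant $2R^2/r$. Hence
$$V=\{\exp_x(s\omega)\mid 0\le s<\rho(\omega)\},$$
and $\p V\cap B_R(x)$ is the radial graph of $\rho$ over the open set $\{\rho<R\}$.

By (S$_b$) and Lemma \ref{lem:outer}, this graph is a viscosity solution of the minimal surface equation. The equation is uniformly elliptic on Lipschitz functions. So $\rho$ is $C^{1,\alpha}$ by \cite{Tr}, and therefore smooth. Finally, $A\ge-b$ and $\tr A=0$ imply $|A|\le nb$.
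\end{proof}

The hypersurface in Lemma \ref{lem:local} is defined only at the scale $\sqrt r$. We must therefore rule out parts of $\Omega$ that become arbitrarily thin. For compact domains this is done by the rolling theorem \cite{Ho}, but here compactness of the boundary is what we want to prove.

\begin{prop}\label{prop:closed}
If {\rm(S$_b$)} holds, then $Z$ contains a closed connected embedded minimal hypersurface.
\end{prop}

\begin{proof}
Consider the pairs $(p,\nu)$ such that $p\in Z$ and $\Omega$ contains a ball with boundary point $p$ and outer normal $\nu$ at $p$. Let $r(p,\nu)$ be the largest radius of such a ball. By Lemma \ref{lem:local}, each pair lies on a smooth minimal hypersurface consisting of such pairs. These pieces make the set of pairs a manifold. Let $\Sigma$ be one of its components. It is minimally immersed in $S^{n+1}$ with $|A|\le nb$, and its image lies in $Z$.

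\smallskip
{\it Step 1: thin parts are slabs.} Suppose that $x\in\Omega$ has $d(x)=r\le r_0$ and has two nearest points $p,q\in Z$. By Lemma \ref{lem:local}, the sheets of $\p V$ near $x$ are disjoint graphs over balls of radius comparable to $R$. Decreasing $r_0$, we see from the curvature bound that $p$ and $q$ lie on different sheets. These sheets are disjoint and come within $2r$ of each other. So their tangent planes make an angle at most $C(r/R+R)\le C\sqrt r$, and they lie on opposite sides of $x$. A third sheet between them would be a graph as well, and would cross the broken geodesic $pxq$ inside $B_r(x)$. This is impossible.

Thus, over a ball of radius $c\sqrt r$, there are two minimal graphs in $Z$ such that the region between them lies in $\Omega$. We call such a configuration a {\it slab}. This applies to the center of the largest ball at any point of $\Sigma$ where $r$ is small, because that ball is not limited by a focal point.

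\smallskip
{\it Step 2: slabs have a definite size.} Let $\varrho_0$ be small and $r_1=\varrho_0^2$, and take $x$ as in Step 1 with $r<r_1$. In coordinates given by central projection at $x$, write the two graphs as $g_1<g_2$, and put $w=g_2-g_1$. Let $B_\varrho$ be the largest ball centered at $0$, with $\varrho\le\varrho_0$, over which the slab extends. The $g_i$ have bounded $C^2$ norms and small slopes. Since $\varrho\ge c\sqrt r$, we have $w\le C\varrho^2$.

Suppose $y\in B_\varrho$ has distance at least $w(y)$ from $\p B_\varrho$. The point over $y$ which is equidistant from the two graphs has two nearest points in $Z$, at a distance comparable to $w(y)$. By Step 1, the slab extends over the ball of radius $c\sqrt{w(y)}$ about $y$.

Assume that $\varrho<\varrho_0$. Then there is $y_0\in\p B_\varrho$ across which the slab does not extend. Let $y_s$ be the point at distance $s$ from $y_0$ on the radius through $y_0$. By the preceding paragraph,
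$$w(y_s)\le s\quad\Longrightarrow\quad w(y_s)\le Cs^2 .$$
The hypothesis holds for $s=\varrho$, and $Cs^2<s$ for $0<s\le\varrho_0$. By continuity, $w(y_s)\le Cs^2$ for all $0<s\le\varrho$. But $w$ is a positive solution of a linear uniformly elliptic equation with bounded coefficients in $B_\varrho$. This contradicts the Hopf lemma at $y_0$. Hence $\varrho=\varrho_0$.

At points of $\Sigma$ where $r\ge r_1$, Lemma \ref{lem:local} directly gives a disc of definite radius. So every point of $\Sigma$ is the center of such a disc, and $\Sigma$ is complete.

\smallskip
{\it Step 3: $r$ is bounded below.} The inner normal exponential map is injective on $\{(p,s)\mid 0<s<\min(r(p),r_1)\}$, and its Jacobian is at least $\frac12$ there. Hence
\begin{equation}\label{eq:L1}
\int_\Sigma\min(r,r_1)<\infty .
\end{equation}
On $T=\{r<r_1\}$, let $w$ now denote the length of the inner normal segment to the opposite sheet of the slab. It is smooth and comparable to $r$. By Step 2, the Harnack inequality and the Schauder estimates, we have $|\nabla w|+|\nabla^2w|\le Cw$. The normal graph of $w$ is minimal, so
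$$\Delta w+(|A|^2+n)w=O(w^2).$$
Choose $w_0>0$ so small that $\{w\le w_0\}$ is a closed subset of $\Sigma$ in the interior of $T$, on which $\Delta w\le-w$. Let $\psi=(w_0-w)_+$ on $T$, and $\psi=0$ elsewhere. Fix $p_0\in\Sigma$ and set $\chi_m=(1-\dist_\Sigma(p_0,\cdot)/m)_+$. Then
$$\int\chi_m\psi w\le-\int\chi_m\psi\Delta w
=\int\chi_m\nabla\psi\cdot\nabla w+\int\psi\nabla\chi_m\cdot\nabla w\le\frac Cm\int_Tw .$$
By \eqref{eq:L1} the right hand side tends to $0$ as $m\to\infty$. Hence $\psi=0$, and $r$ has a positive lower bound.

\smallskip
Now \eqref{eq:L1} shows that $\Sigma$ has finite area. Since it contains a disc of definite radius about each point, it is compact. If two of its local sheets meet, then by the maximum principle they coincide or cross. They cannot cross, because both lie in $Z$ and each has $\Omega$ on one side. So the image of $\Sigma$ is embedded.
\end{proof}

Combining Lemma \ref{lem:inner} with Propositions \ref{prop:closed} and \ref{prop:unique}, we obtain the following.

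\begin{cor}\label{cor:crit}
If condition (3) of Theorem \ref{thm:all} holds, or if $Z$ contains a $b$-minimal set for some $b$, then $M_t$ emanates from a pair $(\Sigma,\Omega)$.
\end{cor}

Under condition (4), the closure of the given hypersurface is a $b$-minimal subset of $Z$. This completes the proof of Theorem \ref{thm:all}.

\section{Ancient solutions in the three-sphere}\label{sec:S3}

In this section $n=2$ and $M$ has genus $\gamma$. By Corollary \ref{cor:crit}, we only need to find a $b$-minimal set in $Z$. Write $M_j=M_{t_j}$, with $t_j$ and $\e_j$ as in \eqref{eq:good}. The mean curvature vector $H^E$ of $M_j$ in $\R^4$ satisfies $|H^E|\le2+H$. We use two results on surfaces in Euclidean space.
\begin{enumerate}
\item[(a)] (Michael--Simon \cite{MS}.) Every compact domain $D$ satisfies
$$|D|^{1/2}\le C\Big(|\p D|+\int_D|H^E|\Big).$$
\item[(b)] (Topping \cite[Lemma 1.2]{To}.) There is $\delta>0$ such that every intrinsic ball $B(x,\rho)$ has one of the following properties: $|B(x,\rho)|\ge\delta\rho^2$, or $\int_{B(x,s)}|H^E|\ge\delta s$ for some $0<s\le\rho$.
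\end{enumerate}

\begin{lem}\label{lem:small}
There is $a_0\in(0,|M_0|)$ such that every compact domain $D\subset M_j$ with $|D|\le16a_0$ satisfies
\begin{equation}\label{eq:iso}
|D|^{1/2}\le C(|\p D|+\e_j).
\end{equation}
If $D$ is also a disc, then $\diam D\le C(|\p D|+\e_j)$.
\end{lem}

\begin{proof}
Since $\int_D|H^E|\le2|D|+\e_j$, inequality \eqref{eq:iso} follows from (a) when $a_0$ is small.

Let $x\in D$ have distance $2\rho$ from $\p D$. Consider the first half of a shortest geodesic from $x$ to $\p D$. Balls of radius $\rho$ centered on it lie in $D$. If $\delta\rho^2>|D|$, then every point of this half is the center of a ball as in the second alternative of (b). Choose a disjoint family of these balls such that the balls with five times the radii cover the half geodesic. Since the geodesic is minimizing, we get $\rho\le(10/\delta)\int_D|H^E|$. In either case $\rho\le C(|D|^{1/2}+|D|+\e_j)$. The diameter bound now follows from \eqref{eq:iso}.
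\end{proof}

\begin{prop}\label{prop:limit}
There are a Riemann surface $\mathcal R$, obtained from a closed connected one by removing finitely many points, and a nonconstant conformal harmonic map $X:\mathcal R\to S^3$, such that $X(\mathcal R)\subset Z$ and $X$ has no transverse self-intersections.
\end{prop}

\begin{proof}
Give $M_j$ its induced conformal structure. By the Riemann--Roch theorem there is a nonconstant meromorphic function $h_j$ on $M_j$ of degree at most $\gamma+1$. By the Riemann--Hurwitz formula it has at most $4\gamma$ branch values. Let $\sigma_j$ be the measure on $\C$ obtained by pushing forward the area of $M_j$. It has finite mass $|M_j|\ge|M_0|>a_0$, and it vanishes on points and circles. So after composing $h_j$ with an affine map of $\C$, we may assume
\begin{equation}\label{eq:norm}
\sigma_j(B_1(0))=\max_{z\in\C}\sigma_j(B_1(z))=a_0 .
\end{equation}

Pass to a subsequence along which the degree is constant and the branch values converge in $\C\cup\{\infty\}$. Let $E\subset\C$ be the set of finite limits. For large $i$, the compact set
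$$W_i=\{z\mid |z|\le i,\ \dist(z,E)\ge1/i\}$$
is a deformation retract of $\C\setminus E$. If $i(j)\to\infty$ slowly enough, then $h_j$ is an unbranched covering over $W_{i(j)}$. There are only finitely many coverings of $\C\setminus E$ of a given degree. So along a further subsequence there are a fixed finite covering $\pi:\widetilde{\mathcal R}\to\C\setminus E$ and conformal diffeomorphisms
$$X_j:\pi^{-1}(W_{i(j)})\longrightarrow h_j^{-1}(W_{i(j)})\subset M_j,\qquad h_j\circ X_j=\pi .$$
Regard $X_j$ as a map into $S^3\subset\R^4$. By \eqref{eq:norm} its energy is locally bounded, uniformly in $j$. In local conformal coordinates,
\begin{equation}\label{eq:tension}
\big\|\Delta X_j+|\nabla X_j|^2X_j\big\|_{L^1}\le\e_j .
\end{equation}

By the Courant--Lebesgue lemma, for small $\rho$ each coordinate disc of radius $\rho$ lies in a concentric disc of radius at most $\sqrt\rho$ whose boundary is mapped to a curve of length at most $C|\log\rho|^{-1/2}$. The image of the larger disc has area at most $a_0$. By Lemma \ref{lem:small}, the oscillation of $X_j$ on it is at most $C(|\log\rho|^{-1/2}+\e_j)$. Hence a subsequence converges, locally uniformly and weakly in $W^{1,2}_{\rm loc}$, to a continuous map $X$.

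For a cutoff function $\eta$ we have
$$\int\eta\,\nabla X_j\cdot\nabla(X_j-X)=-\int(X_j-X)\cdot(\eta\,\Delta X_j+\nabla\eta\cdot\nabla X_j).$$
The right hand side tends to $0$, because $\Delta X_j$ is locally bounded in $L^1$. So the convergence is strong in $W^{1,2}_{\rm loc}$. By \eqref{eq:tension}, $X$ is a continuous weakly harmonic map, and hence smooth. It is conformal, and its image lies in $Z$ by fact (i) of section \ref{sec:swept}.

Suppose $X$ is locally constant. Then the energy of $X_j$ tends to $0$ over a fixed annulus in $\{1<|z|<2\}$ that avoids $E$. So there are radii $s_j\in(1,2)$ such that $D_j=h_j^{-1}(\{|z|\le s_j\})$ satisfies $|\p D_j|\to0$. By \eqref{eq:norm} we have $a_0\le|D_j|\le16a_0$, which contradicts \eqref{eq:iso}. Hence $X$ is nonconstant on some component $\mathcal R$ of $\widetilde{\mathcal R}$. As a finite cover of $\C\setminus E$, this component is a closed Riemann surface with finitely many punctures.

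Finally, a transverse intersection of two discs in $S^3$ persists under uniformly small perturbations of their parametrizations. Since the $X_j$ are injective, $X$ has no transverse self-intersections.
\end{proof}

We distinguish two cases according to the area of $X$.

\begin{lem}\label{lem:finite}
If $X$ has finite area, then $Z$ contains a $b$-minimal set for some $b$.
\end{lem}

\begin{proof}
By the removable singularity theorem \cite{SU}, $X$ extends to a branched minimal immersion of a closed surface. Transverse self-intersections occur along curves, so the extension has none. Recall that two minimal graphs which meet either coincide or meet transversely at nearby points.

Near a branch point the normal extends continuously, and the projection to the tangent plane is an $m$-fold branched cover. So the image is an $m$-valued graph $\{(\zeta^m,g(\zeta))\}$. The function $g(e^{2\pi i/m}\zeta)-g(\zeta)$ has mean zero on each circle $|\zeta|={\rm const}$, so it vanishes at some $\zeta\ne0$. The two corresponding sheets meet, and therefore coincide near that point. By unique continuation they coincide on the punctured disc. Thus the image is a single-valued $C^1$ graph which is minimal away from a point, and hence it is smooth.

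It follows that the image of the closed surface is covered by finitely many smooth minimal discs of bounded curvature contained in it. So it is $b$-minimal for some $b$.
\end{proof}

In the remaining case we use the rescaling argument of Brody \cite{Bro}. The lower bound for the conformal factor below is a version of the $\sup+\inf$ inequality of \cite{BLS}, and we include a proof.

\begin{lem}\label{lem:infinite}
If $X$ has infinite area, then $Z$ contains an equator or a complete immersed minimal surface with bounded second fundamental form.
\end{lem}

\begin{proof}
Some puncture has a neighborhood of infinite area. Identify it conformally with a half cylinder $[0,\infty)\times S^1$. Suppose $|\nabla X|\to0$ at infinity. Then there are subcylinders of area $a_0$ whose boundary lengths tend to $0$. This contradicts (a), which applies to $X$ since its branch points are isolated. So $|\nabla X(\zeta_k)|\ge c>0$ for some sequence $\zeta_k\to\infty$.

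Lift $X$ to the half plane, and take discs of radii $R_k\to\infty$ centered at $\zeta_k$. Rescale at a maximum point of $(R_k-|\zeta-\zeta_k|)|\nabla X(\zeta)|$ so that the gradient there has length $1$. The rescaled maps have gradient at most $2$ on discs whose radii tend to infinity. A subsequence converges smoothly to a nonconstant conformal harmonic map
$$U:\C\longrightarrow S^3,\qquad U(\C)\subset Z,\qquad|\nabla U|\le2 .$$
All derivatives of $U$ are bounded, by elliptic estimates.

Let $\Phi=\langle U_{zz},U_{zz}\rangle$, where the inner product is extended complex bilinearly. Since $U_{z\bar z}$ is a multiple of $U$ and $\langle U_z,U_z\rangle=0$, the function $\Phi$ is holomorphic. It is the square of the Hopf differential, and it vanishes at branch points. Being bounded, $\Phi$ is constant. If $\Phi=0$, then $U$ is a nonconstant holomorphic or antiholomorphic map into an equator. Its image is dense there, so $Z$ contains that equator.

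Suppose $\Phi\ne0$. Then $U$ is an immersion. Write its metric as $e^{2u}|dz|^2$, where $u$ is bounded above. The principal curvatures are $\pm2|\Phi|^{1/2}e^{-2u}$. So it suffices to prove that $u$ is bounded below, which also gives completeness. By the Gauss equation, the function $v=-2u+\log(8|\Phi|)$ satisfies
\begin{equation}\label{eq:liou}
-\Delta v=e^v-2e^{2u},\qquad e^{2u}\le C,\qquad v\ge-C .
\end{equation}

Suppose $v$ is not bounded above. By maximizing $(1-|z-z'|)e^{v(z)/2}$ over suitable unit discs $B_1(z')$, we find points $z_k$ with $v(z_k)\to\infty$ and the following property. With $\rho_k=e^{-v(z_k)/2}$, the functions
$$v_k(\zeta)=v(z_k+\rho_k\zeta)-v(z_k)$$
are at most $\log4$ on discs whose radii tend to infinity. Since $v_k(0)=0$, the Harnack inequality gives a subsequence converging to an entire solution of $-\Delta v_\infty=e^{v_\infty}$.

We claim that $\int_\C e^{v_\infty}>4\pi$. Otherwise the mean of $v_\infty$ over the circle of radius $s\ge 1$ is at least $-2\log s-C$. Jensen's inequality then shows that the integral is infinite, a contradiction. Hence there are $R,\eta>0$ such that
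$$\int_{B_{R\rho_k}(z_k)}e^v\ge4\pi(1+\eta)$$
for large $k$. Green's formula on $B_1(z_k)$ and \eqref{eq:liou} now give
$$v(z_k)\ge-C+\frac1{2\pi}\int_{B_1(z_k)}e^{v(z)}\log\frac1{|z-z_k|}\ \ge\ -C'+(1+\eta)\,v(z_k).$$
This is impossible for large $k$. So $v$ is bounded above, and the lemma follows.
\end{proof}

In both cases $Z$ contains a $b$-minimal set. By Corollary \ref{cor:crit}, $M_t$ emanates from a pair $(\Sigma,\Omega)$. This pair is determined by the solution, since $\Omega=\bigcup K_t$ and $\Sigma=\p\Omega$. Every pair occurs by Lemma \ref{lem:exist}, and it determines the solution up to time translation by Proposition \ref{prop:unique}. This completes the proof of Theorem \ref{thm:S3}.

\section{Rigidity of isoparametric flows}\label{sec:rigid}

Let $\Sigma$ be an embedded minimal isoparametric hypersurface. The ancient solutions of \cite{LT} formed by its parallel hypersurfaces are embedded and mean convex, and they sweep out the two sides of $\Sigma$. By Proposition \ref{prop:unique}, they are the solutions emanating from $\Sigma$. For an equator they are the shrinking spherical caps. For a minimal Clifford hypersurface they are flows of products $S^k(\cos\theta)\times S^{n-k}(\sin\theta)$, which we call {\it Clifford flows}.

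\begin{proof}[Proof of Corollary \ref{cor:genus}]
By Theorem \ref{thm:S3}, $M_t$ emanates from an embedded minimal surface $\Sigma$ of genus $\gamma$. If $\gamma=0$, then $\Sigma$ is an equator by Almgren's theorem \cite{Al}. If $\gamma=1$, then $\Sigma$ is a Clifford torus by Brendle's theorem \cite{Bre}, and the formula for $\theta(t)$ is given in \cite[Section 4]{LT}. Part (3) follows from $|M_t|<|\Sigma|$ and the bound $|\Sigma|\le8\pi(\gamma+1)$ of Choi and Wang \cite{CW}.
\end{proof}

Every genus occurs in Theorem \ref{thm:S3}, by Lawson's examples \cite{La}.

The first conjecture in \cite[Section 4]{LT} says that an ancient solution is isoparametric with $g$ distinct principal curvatures if
\begin{equation}\label{eq:LT1}
c_2e^{-2gnt}\le\frac{|A|^2}{H^2}\le c_1e^{-2gnt}
\end{equation}
for very negative $t$, where $g\in\{2,3,4,6\}$ and $c_1,c_2>0$. For embedded surfaces, much less than \eqref{eq:LT1} is needed.

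\begin{cor}
An embedded mean convex ancient solution in $S^3$ which has no umbilic points at some time is a Clifford flow. In particular, this conjecture holds for embedded solutions in $S^3$.
\end{cor}

\begin{proof}
A closed surface in $S^3$ without umbilic points is a torus, so Corollary \ref{cor:genus} applies. Condition \eqref{eq:LT1} implies that $H\ne0$ and that $|A|^2>H^2/2$ for very negative $t$.
\end{proof}

The second conjecture in \cite[Section 4]{LT} concerns solutions for which
$$\phi=|A|^2-\frac1nH^2$$
takes its values in a short interval with endpoint $(g-1)n$. Its stationary case is a pinching problem for minimal hypersurfaces, closely related to Chern's conjecture. For embedded mean convex solutions, Theorem \ref{thm:all} reduces the conjecture to that case in every dimension.

\begin{cor}\label{cor:pinch}
Let $M_t$ be an embedded mean convex ancient solution in $S^{n+1}$.
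\begin{enumerate}
\item Let $J$ be a compact interval such that every closed embedded minimal hypersurface whose $|A|^2$ takes values in $J$ is isoparametric. If $\phi$ takes values in $J$ for all $t\le0$, then $M_t$ is isoparametric.
\item If $|A|^2\le aH^2+n$ for some constant $a$ and all $t\le0$, then $M_t$ is a shrinking spherical cap or a Clifford flow.
\item If $n\le\phi\le n+\frac n{22}$ for all $t\le0$, then $M_t$ is a Clifford flow.
\end{enumerate}
\end{cor}

\begin{proof}
In each case Theorem \ref{thm:all} applies, so $M_t$ emanates from a minimal hypersurface $\Sigma$. As $t\to-\infty$, we have $H\to0$ and $|A|^2\to|A_\Sigma|^2$. This proves (1). In case (2) we get $|A_\Sigma|^2\le n$, so $\Sigma$ is an equator or a Clifford hypersurface by \cite{CDK}. In case (3) we get $n\le|A_\Sigma|^2\le n+\frac{n}{22}$, so $\Sigma$ is a Clifford hypersurface by \cite{XX}.
\end{proof}

In contrast with the pinching theorems of \cite{HS} and \cite{LXZ}, the coefficient $a$ in part (2) is arbitrary. Those theorems, on the other hand, do not require the solution to be embedded.

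\begin{rem}
We do not prove the stationary pinching statements for $g\ge3$, nor Chern's conjecture. We also leave open the unconditional classification for $n\ge3$. By Theorem \ref{thm:all}, a solution which does not emanate from a smooth minimal hypersurface must contain a sequence of points with $t\to-\infty$, $H\to0$ and $|A|\to\infty$. For $n\ge7$ one expects such solutions to come from singular minimal hypersurfaces. The proof of Theorem \ref{thm:S3} uses conformal structures, and does not extend to $3\le n\le6$.
\end{rem}

\end{document}
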